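\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\defeq}{:=}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\mzero}{\mathbf{0}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\me}{\mathbf{E}}
\newcommand{\mh}{\mathbf{H}}
\newcommand{\mmu}{\mathbf{U}}
\newcommand{\cov}{\textup{Cov}}
\newcommand{\Aff}{\textup{Aff}}
\newcommand{\dist}{\mathcal{D}}
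\newcommand{\pop}{\mathcal{P}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\RR}{\mathcal{L}}
\newcommand{\Hide}{\mathsf{Hide}}

\title{Long Lists Do Not Improve List-Decodable Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable mean estimation, an $\alpha$ fraction of a dataset in $\R^d$ comes from a distribution with covariance at most the identity, and the goal is a list of candidates containing a point near its mean. Fast algorithms attain error $O(1/\sqrt\alpha)$ with $O(1/\alpha)$ candidates. The known matching lower bound covers only lists shorter than $d/2$, although an efficient algorithm can write a much longer list, and for Gaussian data longer lists are known to give arbitrarily small error.

We show that under a second moment bound, longer lists are of no use. For all fixed $\alpha,\delta\in(0,1)$, attaining error $(1-\delta)\sqrt{(1-\alpha)/\alpha}$ requires $\exp(d^{\Omega(1)})$ candidates, even with unlimited data and computation. The error of existing algorithms is therefore optimal up to a constant among all polynomial-time algorithms, with no restriction on the list size and no complexity assumption. In the semi-verified model, the same error requires $d^{\Omega(1)}$ trusted samples. We also give a distribution which is a uniform mixture of $k$ bounded covariance components at separation $(1-\delta)\sqrt{2k}$ in $\exp(d^{\Omega(1)})$ nearly independent ways.

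All three results follow from a sampling procedure, $\Hide$, which embeds a given isotropic distribution in many nearly orthogonal subspaces at once, with noise of covariance essentially at most the identity. It is built on the codes behind Mao's recent Cayley high-dimensional expanders.
\end{abstract}

\section{Introduction}\label{sec:intro}

When most of a dataset is corrupted, no single estimate of the mean can be reliable. \emph{List-decodable learning} \cite{BBV08,CSV17} responds by allowing several answers. In its most studied instance, an $\alpha$ fraction of the data is drawn from a distribution $\dist$ on $\R^d$ with covariance at most $\id$, the remaining points are arbitrary, and one entry of the output list must be close to the mean of $\dist$.

The algorithmic side of this problem is well developed. Following the first polynomial-time method \cite{CSV17}, the works \cite{CMY20,DKKLT21} obtained error $O(1/\sqrt\alpha)$ with $O(1/\alpha)$ candidates. The algorithm of \cite{DKKLT21} runs in time $\widetilde O(nd/\alpha+\alpha^{-6})$ on $n$ points, and \cite{DKKLT22} reached almost-linear time at a logarithmic cost in the error. This error is called optimal on the basis of Proposition 5.4(ii) of \cite{DKS18}. That result is stated for lists whose size depends only on $\alpha$, and its proof applies to lists of fewer than $d/2$ points.

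The restriction on the list size matters. A polynomial-time algorithm may output $d^{100}$ candidates. Such a list is also nearly as useful as a short one, since in the \emph{semi-verified} model of \cite{CSV17} a good entry can be selected with a number of trusted samples logarithmic in the size of the list. Moreover, list size can sometimes be exchanged for accuracy at a very favorable rate. For identity covariance Gaussians, \cite{CCKL25} showed that error $\Delta$ is attainable with $\exp(O(\log^2(1/\alpha)/\Delta^2))$ candidates, regardless of the dimension. This raises the following question.
\[
\text{\emph{Under a second moment bound, can longer lists or a few trusted samples beat error $1/\sqrt\alpha$?}}
\]

\subsection{Our results}

We answer the question in the negative, up to lists of size $\exp(d^{\Omega(1)})$. Let
\[
\rho(\alpha)\defeq\sqrt{\frac{1-\alpha}{\alpha}}.
\]

\begin{theorem}[informal, cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:samples}]\label{thm:informal-list}
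Let $\alpha,\delta\in(0,1)$, and let $d$ exceed a fixed polynomial in $\frac{2}{\alpha\delta}$. Any list-decodable mean estimator which attains error $(1-\delta)\rho(\alpha)$ for all distributions with covariance at most $\id$ must output
\[
\exp\left(d^{\,\Omega\left(1/\log\frac{2}{\alpha\delta}\right)}\right)
\]
candidates. This holds even if it knows the distribution of the corrupted data exactly.
\end{theorem}

\noindent
Thus for constant $\alpha$, lowering the error of \cite{CMY20,DKKLT21} by a sufficiently large constant factor raises the necessary list size from $O(1/\alpha)$ to $\exp(d^{\Omega(1)})$. The formal bound is superpolynomial in $d$ whenever $\alpha\delta=d^{-o(1)}$. Since an algorithm has to write its list, it is also an unconditional bound on running time.

The same instance shows that trusted data helps only in large amounts.

\begin{theorem}[informal, cf.\ Theorem~\ref{thm:main}]\label{thm:informal-trusted}
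Theorem~\ref{thm:informal-list} remains true if the estimator also receives $d^{\,c/\log\frac{2}{\alpha\delta}}$ uncorrupted samples from $\dist$, where $c>0$ is a universal constant. In particular, a semi-verified estimator needs this many trusted samples to attain error $(1-\delta)\rho(\alpha)$.
\end{theorem}

Our last result has no adversary. A uniform mixture of $k$ distributions with covariance at most $\id$ can be clustered efficiently once the means are at distance $C\sqrt k$, for a large constant $C$ (see \cite{AM05,AS12,DKLP23}). Below this scale one might hope for a short list of clusterings, which was the original goal of \cite{BBV08}. We rule this out.

\begin{theorem}[informal, cf.\ Theorem~\ref{thm:cluster}]\label{thm:informal-cluster}
For fixed $k\ge2$ and $\delta\in(0,1)$, there is a distribution on $\R^d$ which can be written in $\exp(d^{\Omega(1)})$ ways as a uniform mixture of $k$ components, with covariances at most $\id$ and means at pairwise distance at least $(1-\delta)\sqrt{2k}$. Any one clustering beats random guessing by $\delta$ on at most $2/\delta^2$ of these decompositions.
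\end{theorem}

\noindent
{\bf $\Hide$: one distribution with many hidden components.} These theorems are special cases of one construction. Given an isotropic random vector $\xi\in\R^s$, the procedure $\Hide$ samples a vector $X$, together with a copy $\xi_f$ of $\xi$ for each $f$ in a very large index set. For every $f$,
\[
X=u_f\otimes\xi_f+\text{noise},
\]
where the $u_f$ are nearly orthogonal unit vectors. Conditioned on $\xi_f$, the noise has mean zero and covariance at most $(1+\delta)\id$. A two-point $\xi$ gives Theorems~\ref{thm:informal-list} and~\ref{thm:informal-trusted}, and a uniformly random vertex of a simplex gives Theorem~\ref{thm:informal-cluster}.

\medskip\noindent
{\bf What we do not prove.} We do not determine the exponent of $d$. The best upper bound we know on the logarithm of the list size is linear in $d$ (Section~\ref{ssec:tradeoff}). Our inliers also have heavy tails. The results therefore do not settle whether efficient algorithms can beat $1/\sqrt\alpha$ for all distributions with bounded higher moments.

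\subsection{Related work}\label{ssec:related}

The closest lower bound is that of \cite{DKS18}, discussed above. We are not aware of an earlier superlinear bound on the list size at error of order $1/\sqrt\alpha$. The tradeoff between list size and error was studied for Gaussians in \cite{DKS18} and determined, up to constants in the exponent, in \cite{CCKL25}. The latter work also gives a semi-verified Gaussian estimator whose number of trusted samples does not depend on $d$. Theorems~\ref{thm:informal-list} and~\ref{thm:informal-trusted} show that neither guarantee has an analog under a second moment bound. Semi-verified learning is also a special case of the heterogeneous corruption model of \cite{CLC25}.

A separate line of work improves the error by assuming more about $\dist$, usually a sum-of-squares certificate for its higher moments \cite{KSS18,DHPT25}. For conditional evidence that certificates are needed see \cite{HL19}, and for dimension-dependent guarantees without them see \cite{HT26}.

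Our construction needs many functions on a finite vector space which are affine along an expanding set of directions. Mao \cite{Mao26} obtained such functions, using directions given by evaluation at the points of an algebraic curve, in order to build Cayley high-dimensional expanders over $\F_2^n$ of polynomial degree. This ingredient is his, and we claim no novelty for it. Section~\ref{sec:lines} proves the version we need so that the paper is self-contained. Our contribution is the passage from these codes to distributions with many bounded covariance components, and the resulting lower bounds. The random table in $\Hide$ generalizes the example of \cite{DKS18}, and resembles the unary encodings used in local privacy \cite{EPK14}.

\subsection{Technical overview}\label{ssec:techniques}

To prove a lower bound on the list size, it suffices to find one distribution with many events of probability $\alpha$, such that the conditional distributions have bounded covariance and far apart means.

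\paragraph{One coordinate per solution.} Let $\xi$ have mean $0$ and variance $1$, and take the value $\rho(\alpha)$ with probability $\alpha$. Let $X$ have independent coordinates distributed as $\xi$. Conditioning on $X_i=\rho(\alpha)$ moves the mean by $\rho(\alpha)$ and does not increase the covariance. This is essentially the example of \cite{DKS18}. It has only $d$ solutions, because each solution has a coordinate to itself.

\paragraph{Sharing coordinates through local views.} To obtain more solutions, we index them by the codewords $f$ of a code, and let each sample look at a small random set $\Lambda$ of positions. We draw an independent copy $\xi_\sigma$ for every pattern $\sigma$ that a codeword can show on $\Lambda$, and output
\[
X=\sum_\sigma\xi_\sigma\,\phi_{\Lambda,\sigma},
\]
where $\phi_{\Lambda,\sigma}$ is a vector encoding the pattern. The event belonging to $f$ is that the entry of its own pattern equals $\rho(\alpha)$. It has probability exactly $\alpha$, however many codewords there are.

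The difficulty is the conditional covariance. Even given the event, the sample reveals $f$ only on the random set $\Lambda$, and this contributes a term of about
\[
\frac1\alpha\,\cov_\Lambda\left(\phi_{\Lambda,f|_\Lambda}\right).
\]
For example, if $\Lambda$ is a single position, there are $2^{\Omega(d)}$ solutions, but this term has norm about $1/\alpha$ and cancels the entire gain. We need large views which form a good expander, so that the term is small. We also need the patterns on a view to be so few that their encodings are nearly orthogonal. These two demands pull in opposite directions.

\paragraph{Affine functions on lines.} Both demands are met when the positions are the points of $\F_q^m$, the views are lines, and the codewords are affine on each view. There are $q^2$ patterns, and their values at two different points are independent, which gives the required orthogonality. The views expand provided that no hyperplane contains many of their directions.

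\paragraph{Many codewords.} If every direction is used, the codewords are affine functions and there are only about $d$ of them. However, expansion requires only $O(m)$ directions. Following \cite{Mao26}, we take them from the points of a curve. One can then arrange the coordinates in a matrix so that each direction has rank one, and every minor of this matrix is affine along every direction. The minors span a space of dimension $2^{\Omega(m)}$, while $d\approx q^{m+1}$. This gives $\exp(d^{\Omega(1/\log q)})$ codewords, and $q$ can be taken polynomial in $\frac{2}{\alpha\delta}$.

\section{Preliminaries}\label{sec:prelims}

We fix notation in Section~\ref{ssec:notation}, collect standard facts in Section~\ref{ssec:useful}, and define the estimation problem in Section~\ref{ssec:setup}.

\subsection{Notation}\label{ssec:notation}

\textbf{General notation.} Logarithms are to base $2$, and $[k]\defeq\{1,\dots,k\}$. We write $\norm{\cdot}$ for the Euclidean norm, $e_z$ for a standard basis vector, $\one$ for the all-ones vector, and $\one_S$ for the indicator of a set $S$. For $\lambda\in(0,\frac12]$ and real $D\ge1$, define
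\[
K(D,\lambda)\defeq D^{\,1/(210\log(1/\lambda))}\ge1.
\]
We have not optimized constants.

\textbf{Matrices.} Matrices are in boldface, $\preceq$ is the Loewner order, and $\otimes$ is the tensor product.

\textbf{Simplices.} For $k\ge2$ we fix $s_1,\dots,s_k\in\R^{k-1}$ with $\norm{s_i}^2=k-1$ and $\inprod{s_i}{s_j}=-1$ for $i\ne j$. These vectors satisfy $\sum_is_i=0$ and $\frac1k\sum_is_is_i^\top=\id$, and their pairwise distances are $\sqrt{2k}$.

\subsection{Useful facts}\label{ssec:useful}

\begin{fact}\label{fact:johnson}
Let $\delta\in(0,1)$, and let $u_1,\dots,u_J$ be unit vectors with $\inprod{u_i}{u_j}\le\frac\delta2$ for $i\ne j$. If they all lie within distance $\sqrt{1-\delta}$ of one point, then $J\le\frac2\delta$.
\end{fact}
\begin{proof}
The average squared distance from the $u_i$ to a point is minimized at their mean $\bar u$. Hence $1-\delta\ge1-\norm{\bar u}^2\ge1-\frac1J-\frac\delta2$.
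\end{proof}

We use two facts about curves, by which we mean smooth, projective, geometrically irreducible curves. The first collects standard consequences of the Riemann--Roch theorem.

\begin{fact}[cf.\ Chapter 1, \cite{Sti09}]\label{fact:rr}
Consider a curve of genus $g$ over $\F_q$ with a rational point $P_\infty$. For $a\ge0$, let $\RR_a$ be the space of rational functions which are regular away from $P_\infty$ and have a pole of order at most $a$ there. Then $\RR_0=\F_q$. For $a\ge1$ we have $\dim\RR_a-\dim\RR_{a-1}\le1$, with equality if $a\ge2g$. A nonzero element of $\RR_a$ has at most $a$ zeros, and pole orders add under multiplication.
\end{fact}

\begin{fact}[\cite{Iha81,TVZ82}]\label{fact:modular}
Let $p$ and $\nu$ be distinct primes. The reduction modulo $p$ of the modular curve $X_0(\nu)$ has genus at most $\frac{\nu+1}{12}$, and it has at least $\frac{(p-1)(\nu+1)}{12}$ rational points over $\F_{p^2}$.
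\end{fact}

\subsection{List-decodable mean estimation}\label{ssec:setup}

In the usual \emph{sample model}, the estimator receives $n$ points. Of these, $\alpha n$ are independent draws from a distribution $\dist$ with mean $\mu^*$ and covariance at most $\id$, and the others are arbitrary. It outputs a list $L$, whose \emph{error} is $\min_{\mu\in L}\norm{\mu-\mu^*}$. A \emph{semi-verified} estimator also receives $t$ further independent draws from $\dist$, which are marked as trusted.

We mostly work in the \emph{population model}, in which the corrupted data is described by a known distribution.

\begin{definition}[Component]\label{def:component}
A distribution $\dist$ is an \emph{$\alpha$-component} of a distribution $\pop$ if $\cov(\dist)\preceq\id$, and $\pop=\alpha\dist+(1-\alpha)\mathcal B$ for some distribution $\mathcal B$.
\end{definition}

The estimator knows $\pop$, receives $t\ge0$ trusted samples from an unknown $\alpha$-component of $\pop$, and must approximate the mean of that component. It may be randomized and computationally unbounded. Corollary~\ref{cor:samples} transfers our bound to the sample model.

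\section{Hiding a distribution in many directions: $\Hide$}\label{sec:hide}

In Section~\ref{ssec:systems} we define the codes that $\Hide$ takes as input and prove two properties of them. We analyze $\Hide$ in Section~\ref{ssec:analysis}. The existence of large codes is deferred to Section~\ref{sec:lines}.

\subsection{Line systems}\label{ssec:systems}

\begin{definition}[Line system]\label{def:system}
Let $\lambda\in(0,\frac12]$, and let $q\ge\frac2\lambda$ be a prime power. A \emph{$(q,\lambda)$-line system} consists of a finite-dimensional vector space $V$ over $\F_q$, nonzero directions $v_1,\dots,v_N\in V$, and a linear space $\code$ of functions $V\to\F_q$, with the following properties.
\begin{enumerate}
\item Every nonzero linear functional on $V$ vanishes on at most $\lambda N$ of the $v_i$.
\item For all $f\in\code$, $z\in V$ and $i\in[N]$, the map $\tau\mapsto f(z+\tau v_i)$ is affine on $\F_q$.
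\end{enumerate}
\end{definition}

Fix a line system for the rest of this section, and let $M\defeq|V|$. Note that $\frac1{q-1}\le\frac2q\le\lambda$. A \emph{random line} is $\Lambda=z+\F_qv_i$, for independent uniform $z\in V$ and $i\in[N]$. It contains each point with probability $q/M$. Define the $V\times V$ matrix
\[
\ma\defeq\frac{M}{q^2}\,\E\left[\one_\Lambda\one_\Lambda^\top\right].
\]

\begin{lemma}\label{lem:expand}
For $h\in\R^V$, we have $(\ma h)(z)=\E_{i,\tau}[h(z+\tau v_i)]$, where $i\in[N]$ and $\tau\in\F_q$ are uniform. Moreover, $\ma\one=\one$ and $\mzero\preceq\ma-\frac1M\one\one^\top\preceq\lambda\id$.
\end{lemma}
\begin{proof}
Given $i$, the line $\Lambda$ is uniform among the $M/q$ cosets of $\F_qv_i$. Hence $\ma$ is the average over $i$ of $\frac1q\sum_\Lambda\one_\Lambda\one_\Lambda^\top$, with the sum taken over these cosets. This gives the formula for $\ma h$, and $\ma\one=\one$.

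Fix a nontrivial additive character $\chi$ of $\F_q$. The functions $\chi\circ\eta$, for linear functionals $\eta$ on $V$, form an orthogonal basis of $\mathbb C^V$. By the formula, $\chi\circ\eta$ is an eigenvector of $\ma$ with eigenvalue $\Pr_i[\eta(v_i)=0]$. This lies in $[0,\lambda]$ unless $\eta=0$.
\end{proof}

Next we bound the distance of the code, by the usual argument for expander codes \cite{SS96}.

\begin{lemma}\label{lem:distance}
Distinct $f,g\in\code$ agree on at most a $\lambda$ fraction of $V$.
\end{lemma}
\begin{proof}
Let $B$ be the set where they differ, and let $\beta\defeq|B|/M>0$. On each line through a point of $B$ in one of the directions $v_i$, the function $f-g$ is affine and nonzero, so it vanishes at most once. Thus $(\ma\one_B)(z)\ge1-\frac1q$ for $z\in B$. Applying Lemma~\ref{lem:expand} to $\one_B-\beta\one$,
\[
\beta\left(1-\frac1q\right)\le\frac1M\one_B^\top\ma\one_B\le\beta^2+\lambda\beta(1-\beta).
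\]
Dividing by $\beta$ gives $(1-\beta)(1-\lambda)\le\frac1q$. Hence $1-\beta\le\frac2q\le\lambda$.
\end{proof}

\subsection{Analysis of $\Hide$}\label{ssec:analysis}

We encode field elements as the vertices of a regular simplex. Fix unit vectors $\{w_y\}_{y\in\F_q}$ in $\R^{q-1}$ with pairwise inner products $-\frac1{q-1}$, so that
\begin{equation}\label{eq:simplex}
\sum_yw_y=0,\qquad\sum_yw_yw_y^\top=\frac q{q-1}\,\id.
\end{equation}
Let $\Aff(\Lambda)$ be the set of the $q^2$ affine functions from a line $\Lambda$ to $\F_q$. For $f\in\code$ and $\sigma\in\Aff(\Lambda)$, define vectors in $\R^V\otimes\R^{q-1}$ by
\[
u_f\defeq\frac1{\sqrt M}\sum_{z\in V}e_z\otimes w_{f(z)},\qquad
\phi_{\Lambda,\sigma}\defeq\frac{\sqrt M}{q}\sum_{z\in\Lambda}e_z\otimes w_{\sigma(z)}.
\]
Each $u_f$ is a unit vector. Since $f|_\Lambda\in\Aff(\Lambda)$, we may abbreviate $\phi_{\Lambda,f}\defeq\phi_{\Lambda,f|_\Lambda}$.

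\begin{algorithm}[ht]
\caption{$\Hide(\xi)$}\label{alg:hide}
\begin{algorithmic}[1]
\STATE \textbf{Input:} A $(q,\lambda)$-line system, and the law of a finitely supported $\xi\in\R^s$ with mean $0$ and covariance $\id$
\STATE Draw a random line $\Lambda$
\STATE Draw an independent copy $\xi_\sigma$ of $\xi$ for each $\sigma\in\Aff(\Lambda)$
\RETURN $X\defeq\sum_{\sigma\in\Aff(\Lambda)}\phi_{\Lambda,\sigma}\otimes\xi_\sigma$
\end{algorithmic}
\end{algorithm}

The output lies in a space of dimension $M(q-1)s$. The next lemma contains the two properties described in Section~\ref{ssec:techniques}.

\begin{lemma}\label{lem:moments}
For a random line $\Lambda$ and any $f\in\code$,
\[
\E\Big[\sum_{\sigma\in\Aff(\Lambda)}\phi_{\Lambda,\sigma}\phi_{\Lambda,\sigma}^\top\Big]=\frac q{q-1}\,\id,\qquad
\E\left[\phi_{\Lambda,f}\right]=u_f,\qquad
\E\left[\phi_{\Lambda,f}\phi_{\Lambda,f}^\top\right]=u_fu_f^\top+\me_f,
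\]
where $\mzero\preceq\me_f\preceq\lambda\id$ and $\me_fu_f=0$.
\end{lemma}
\begin{proof}
Fix $\Lambda$ and distinct $z,z'\in\Lambda$. As $\sigma$ ranges over $\Aff(\Lambda)$, the pair $(\sigma(z),\sigma(z'))$ takes each value in $\F_q^2$ once, and $\sigma(z)$ takes each value in $\F_q$ exactly $q$ times. By \eqref{eq:simplex} the cross terms vanish, and
\[
\sum_\sigma\phi_{\Lambda,\sigma}\phi_{\Lambda,\sigma}^\top
=\frac M{q^2}\sum_{z\in\Lambda}e_ze_z^\top\otimes\frac{q^2}{q-1}\,\id
=\frac M{q-1}\sum_{z\in\Lambda}e_ze_z^\top\otimes\id.
\]
Each $z$ lies on $\Lambda$ with probability $q/M$, which gives the first identity.

For the others, let $\mmu_f$ be the linear isometry from $\R^V$ which sends $e_z$ to $e_z\otimes w_{f(z)}$. Then $\phi_{\Lambda,f}=\frac{\sqrt M}q\mmu_f\one_\Lambda$ and $u_f=\frac1{\sqrt M}\mmu_f\one$. Taking expectations gives $\E[\phi_{\Lambda,f}]=u_f$ and $\E[\phi_{\Lambda,f}\phi_{\Lambda,f}^\top]=\mmu_f\ma\mmu_f^\top$. Therefore $\me_f=\mmu_f(\ma-\frac1M\one\one^\top)\mmu_f^\top$, and Lemma~\ref{lem:expand} completes the proof.
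\end{proof}

\begin{proposition}\label{prop:hide}
Let $X$ be the output of Algorithm~\ref{alg:hide}. For $f\in\code$, let $\xi_f\defeq\xi_{f|_\Lambda}$. Then $\xi_f$ has the law of $\xi$, and the following hold.
\begin{enumerate}
\item For every $x$ in the support of $\xi$,
\[
\E[X\mid\xi_f=x]=u_f\otimes x,\qquad
\cov(X\mid\xi_f=x)\preceq\left(1+\lambda\left(1+\norm{x}^2\right)\right)\id.
\]
\item $\E\big\lVert(u_f^\top\otimes\id)X-\xi_f\big\rVert^2\le s\lambda$.
\item For $g\in\code$ with $g\ne f$, we have $\inprod{u_f}{u_g}\le\lambda$. Moreover, conditioned on an event of probability at least $1-\lambda$, the vectors $\xi_f$ and $\xi_g$ are independent copies of $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $\Lambda$, the vector $\xi_f$ has the law of $\xi$, so it is independent of $\Lambda$. Conditioning on $\xi_f=x$ therefore changes neither the law of $\Lambda$ nor that of the remaining $\xi_\sigma$, which stay independent with mean $0$ and covariance $\id$.

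\emph{Conditional moments.} By Lemma~\ref{lem:moments}, the conditional mean is $\E[\phi_{\Lambda,f}]\otimes x=u_f\otimes x$. The conditional second moment is
\[
\E\Big[\sum_{\sigma\ne f|_\Lambda}\phi_{\Lambda,\sigma}\phi_{\Lambda,\sigma}^\top\Big]\otimes\id
+\E\left[\phi_{\Lambda,f}\phi_{\Lambda,f}^\top\right]\otimes xx^\top.
\]
Subtracting $u_fu_f^\top\otimes xx^\top$ and using Lemma~\ref{lem:moments} again,
\begin{equation}\label{eq:cov}
\cov(X\mid\xi_f=x)=\left(\frac q{q-1}\,\id-u_fu_f^\top-\me_f\right)\otimes\id+\me_f\otimes xx^\top.
\end{equation}
The first term is at most $\frac q{q-1}\id\preceq(1+\lambda)\id$, and the second is at most $\lambda\norm{x}^2\id$. This proves item 1.

\emph{Noise in the hidden subspace.} Given $\xi_f=x$, the vector $(u_f^\top\otimes\id)X$ has mean $x$. By \eqref{eq:cov} and $\me_fu_f=0$, its covariance is $\frac1{q-1}\id\preceq\lambda\id$. Taking the trace proves item 2.

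\emph{Distinct codewords.} We have $\inprod{u_f}{u_g}=\frac1M\sum_z\inprod{w_{f(z)}}{w_{g(z)}}$. A summand is $1$ where $f$ and $g$ agree and negative elsewhere, so Lemma~\ref{lem:distance} gives $\inprod{u_f}{u_g}\le\lambda$. A uniform point of a random line is uniform in $V$, so the same lemma gives $\Pr[f|_\Lambda=g|_\Lambda]\le\lambda$. When $f|_\Lambda\ne g|_\Lambda$, the vectors $\xi_f$ and $\xi_g$ are different draws in Line 3. This proves item 3.
\end{proof}

\section{Line systems with many codewords}\label{sec:lines}

We now construct the input to $\Hide$. As explained in Section~\ref{ssec:related}, the use of curves for this purpose is due to \cite{Mao26}.

\begin{lemma}\label{lem:minors}
Let $r\ge1$, and consider a curve over $\F_q$ of genus at most $\frac r2$, with distinct rational points $P_\infty,P_1,\dots,P_N$. Suppose $\lambda\in(0,\frac12]$, $q\ge\frac2\lambda$ and $N\ge\frac{5r}\lambda$. Then there is a $(q,\lambda)$-line system with $\dim V\le5r+1$ and $\dim\code=\binom{2r}r$.
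\end{lemma}
\begin{proof}
We use the notation of Fact~\ref{fact:rr}. Let $V$ be the dual space of $\RR_{5r}$, so that $\dim V\le5r+1$.

\emph{Directions.} Let $v_i\in V$ be evaluation at $P_i$. It is nonzero because $v_i(1)=1$. A nonzero linear functional on $V$ has the form $z\mapsto z(h)$ for a nonzero $h\in\RR_{5r}$. It vanishes at $v_i$ exactly when $h(P_i)=0$, which happens for at most $5r\le\lambda N$ indices $i$.

\emph{Codewords.} For each pole order $a$ which occurs in $\RR_{5r}$, choose a function $h_a$ with that pole order. These functions form a basis of $\RR_{5r}$, and every integer $a\in[r,5r]$ occurs. We use $z_a\defeq z(h_a)$ as coordinates on $V$. Define the $r\times2r$ matrix
\[
\mh(z)\defeq\big(z(h_ah_b)\big)_{r\le a<2r,\ r\le b<3r}.
\]
For a set $B$ of $r$ columns, let $f_B(z)$ be the corresponding $r\times r$ minor of $\mh(z)$. Let $\code$ be the span of the functions $f_B$.

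The matrix $\mh(v_i)=(h_a(P_i)h_b(P_i))_{a,b}$ has rank at most one, and $\mh(z+\tau v_i)=\mh(z)+\tau\mh(v_i)$. Expand a minor of this sum by multilinearity in the columns. Every term which uses two columns of $\mh(v_i)$ vanishes, so $f_B(z+\tau v_i)$ is affine in $\tau$.

\emph{Independence as polynomials.} Since pole orders add, the $(a,b)$ entry of $\mh(z)$ is a nonzero multiple of $z_{a+b}$ plus a combination of variables of smaller index. Order monomials lexicographically, with variables of larger index taking priority. We claim that the minor on rows $a_1<\dots<a_j$ and columns $b_1<\dots<b_j$ has leading monomial $\prod_{i\le j}z_{a_i+b_i}$.

The case $j=1$ is clear. In general, the largest variable in the submatrix is $z_{a_j+b_j}$, and it occurs only in the last diagonal entry. The minor is therefore a nonzero multiple of $z_{a_j+b_j}$ times the minor on the first $j-1$ rows and columns, plus terms involving only smaller variables. The claim follows by induction.

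The sums $a_i+b_i$ are strictly increasing, so this monomial is squarefree. For $j=r$ the rows are fixed, so the monomial determines $B$. Thus the $f_B$ have distinct squarefree leading monomials.

\emph{Independence as functions.} By the previous step, a nontrivial linear combination of the $f_B$ is a nonzero polynomial with a squarefree leading monomial. Reduce it using the identities $z_a^q=z_a$. This leaves the leading monomial unchanged. Every other monomial is replaced by one of its divisors, and so remains strictly smaller. The result is a nonzero polynomial of degree less than $q$ in each variable, which defines a nonzero function on $V$. Hence $\dim\code=\binom{2r}r$.
\end{proof}

\begin{proposition}\label{prop:systems}
Let $\lambda\in(0,\frac12]$ and $D\ge\lambda^{-105}$. For some prime power $q$, there is a $(q,\lambda)$-line system with $q|V|\le D$ and $|\code|\ge\lambda^{-2K(D,\lambda)}$.
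\end{proposition}
\begin{proof}
By Bertrand's postulate there is a prime $p$ with $\frac{40}\lambda+9<p<\frac{80}\lambda+18\le\frac{89}\lambda$. Let $q\defeq p^2$. Then $q\ge\lambda^{-2}\ge\frac2\lambda$. Since $89<2^{6.5}\le\lambda^{-6.5}$, we also have $q\le\lambda^{-15}$, and so $q^7\le D$. Therefore
\[
r\defeq\left\lfloor\frac{\log D}{7\log q}\right\rfloor
\quad\text{satisfies}\quad r\ge1\quad\text{and}\quad r\ge\frac{\log D}{14\log q}\ge\frac{\log D}{210\log(1/\lambda)}.
\]

Each of the intervals $(\frac{3r}2,3r)$ and $(3r,6r)$ contains a prime, so there is a prime $\nu\ne p$ with $\frac{3r}2<\nu<6r$. The curve given by Fact~\ref{fact:modular} has genus at most $\frac r2$, and at least $\frac{(p-1)r}8$ points over $\F_q$. Setting one of them aside as $P_\infty$ leaves
\[
N\ge\frac{(p-1)r}8-1\ge\frac{(p-9)r}8\ge\frac{5r}\lambda
\]
points, so Lemma~\ref{lem:minors} applies. The resulting system has $q|V|\le q^{5r+2}\le q^{7r}\le D$ and $\dim\code\ge2^r\ge K(D,\lambda)$. Finally, $|\code|=q^{\dim\code}$ and $q\ge\lambda^{-2}$.
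\end{proof}

\section{Putting it all together}\label{sec:main}

We combine Propositions~\ref{prop:hide} and~\ref{prop:systems} to prove our bounds for mean estimation in Section~\ref{ssec:lists}, and for clustering in Section~\ref{ssec:cluster}. Section~\ref{ssec:tradeoff} treats smaller errors and compares with an upper bound.

\subsection{Lists and trusted samples}\label{ssec:lists}

\begin{theorem}\label{thm:main}
Let $\alpha,\delta\in(0,1)$, $0<\lambda\le\frac{\alpha\delta}4$, $d\ge\lambda^{-105}$ and $K\defeq K(d,\lambda)$. There is a distribution $\pop$ on $\R^d$, and a finite family $\{\dist_f\}_{f\in\code}$ of $\alpha$-components of $\pop$, with the following property.

Let $f\in\code$ be uniformly random. Consider any estimator which knows $\pop$ and the family, receives $t\le\frac K2$ independent samples from $\dist_f$, and outputs at most $\lambda^{-K/2}$ candidates. The probability that its error is at most $(1-\delta)\rho(\alpha)$ is at most
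\[
\tfrac12\lambda^{K-1}\le\tfrac12.
\]
\end{theorem}
\begin{proof}
Write $\rho\defeq\rho(\alpha)$ and $\kappa\defeq(1+\frac\delta4)^{-1/2}$. Let $\xi$ equal $\rho$ with probability $\alpha$, and $-1/\rho$ otherwise. It has mean $0$ and variance $1$.

\emph{Construction.} Take the line system of Proposition~\ref{prop:systems} with $D=d$, and let $X$ be the output of $\Hide(\xi)$. Its dimension is at most $d$, and we pad it with zeros. Let $\pop$ be the law of $\kappa X$, and let $\dist_f$ be the law of $\kappa X$ conditioned on $\xi_f=\rho$. This event has probability $\alpha$. Since $1+\rho^2=\frac1\alpha$, Proposition~\ref{prop:hide} gives
\[
\cov(\dist_f)\preceq\kappa^2\left(1+\frac\lambda\alpha\right)\id\preceq\id.
\]
Hence $\dist_f$ is an $\alpha$-component of $\pop$. Its mean is $\mu_f\defeq\kappa\rho u_f$.

\emph{Each candidate is close to few means.} We have $(1-\delta)(1+\frac\delta4)\le1$, and so $(1-\delta)\rho\le\kappa\rho\sqrt{1-\delta}$. Also, $\inprod{u_f}{u_g}\le\lambda\le\frac\delta2$ for $f\ne g$. By Fact~\ref{fact:johnson}, any point is within distance $(1-\delta)\rho$ of $\mu_f$ for at most $\frac2\delta\le\frac1{2\lambda}$ codewords $f$. A fixed list of at most $\lambda^{-K/2}$ candidates therefore succeeds for at most the following fraction of codewords:
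\begin{equation}\label{eq:cover}
\frac1{2\lambda}\cdot\frac{\lambda^{-K/2}}{|\code|}\le\frac12\lambda^{3K/2-1}.
\end{equation}

\emph{Trusted samples.} Suppose first that the $t$ samples are drawn from $\pop$ instead of $\dist_f$. The output is then independent of $f$, so \eqref{eq:cover} bounds the probability of success. For each $f$ we have $\dist_f\le\alpha^{-1}\pop$ as measures. Drawing the samples from $\dist_f$ thus multiplies the probability of any event by at most $\alpha^{-t}\le\lambda^{-K/2}$. Multiplying \eqref{eq:cover} by this factor proves the theorem.
\end{proof}

Since $\lambda\le\frac14$, the list size $\lambda^{-K/2}$ is at least $2^K$. Writing $d=\lambda^{-x}$, the list size also equals $d^{\,2^{x/210}/(2x)}$, which is superpolynomial in $d$ whenever $x\to\infty$.

\begin{corollary}\label{cor:samples}
Let $\alpha,\delta\in(0,1)$, $\lambda\defeq\frac{\alpha\delta}8$, $d\ge\lambda^{-105}$ and $K\defeq K(d,\lambda)$. Let $n\ge\frac{20}{\delta^2\alpha(1-\alpha)}$, with $\alpha n$ an integer. Suppose an estimator in the sample model attains error $(1-\delta)\rho(\alpha)$ with probability at least $\frac23$, for every $\dist$ with covariance at most $\id$ and every choice of outliers. Then it uses more than $\frac K2$ trusted samples, or its list size exceeds $\lambda^{-K/2}$.
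\end{corollary}
\begin{proof}
Let $\alpha'\defeq\alpha+\delta\alpha(1-\alpha)<1$. Then
\[
\frac{\rho(\alpha')^2}{\rho(\alpha)^2}=\frac{1-\delta\alpha}{1+\delta(1-\alpha)}\ge(1-\delta\alpha)\big(1-\delta(1-\alpha)\big)\ge1-\delta.
\]
It follows that $(1-\delta)\rho(\alpha)\le\sqrt{1-\delta}\,\rho(\alpha')\le(1-\frac\delta2)\rho(\alpha')$. Take $\pop$ and $\{\dist_f\}$ from Theorem~\ref{thm:main}, with parameters $\alpha'$, $\frac\delta2$ and $\lambda$. Run the given estimator on $n$ independent draws from $\pop$, which can be generated without knowing $f$.

Fix $f$. Each draw may be viewed as coming from $\dist_f$ with probability $\alpha'$, and from another distribution otherwise. By Chebyshev's inequality, the probability that fewer than $\alpha n$ draws are of the first kind is at most
\[
\frac{\alpha'(1-\alpha')}{n\delta^2\alpha^2(1-\alpha)^2}\le\frac2{n\delta^2\alpha(1-\alpha)}\le\frac1{10}.
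\]
Condition on the kinds of all the draws, and suppose at least $\alpha n$ are of the first kind. The first $\alpha n$ of these are independent samples from $\dist_f$, so the input is valid for the sample model. The estimator thus succeeds with probability at least $\frac9{10}\cdot\frac23>\frac12$ for every $f$. By Theorem~\ref{thm:main}, it must exceed one of the two limits.
\end{proof}

\subsection{Clustering}\label{ssec:cluster}

Let $(Y,c)$ be a random pair in $\R^d\times[k]$. We say that a clustering $\hat c:\R^d\to[k]$ has \emph{advantage $\delta$} on $c$ if $\Pr[\hat c(Y)=\pi(c)]\ge\frac1k+\delta$ for some permutation $\pi$ of $[k]$.

\begin{theorem}\label{thm:cluster}
Let $k\ge2$, $\delta\in(0,1)$, $\lambda\defeq\frac{\delta^2}{2k}$, $d\ge k\lambda^{-105}$ and $K\defeq K(\frac dk,\lambda)$. There is a random vector $Y\in\R^d$, jointly distributed with labels $\{c_f\}_{f\in\code}$ where $|\code|\ge\lambda^{-2K}$, such that the following hold.
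\begin{enumerate}
\item Each $c_f$ is uniform on $[k]$. The $k$ conditional laws of $Y$ given $c_f$ have covariance at most $\id$, and their means are at pairwise distance at least $(1-\delta)\sqrt{2k}$.
\item For each $f$, assigning $Y$ to the nearest of these $k$ means recovers $c_f$ with probability at least $1-\delta$.
\item Every clustering has advantage $\delta$ on at most $\frac2{\delta^2}$ of the labels $c_f$.
\end{enumerate}
In particular, a list containing a clustering with advantage $\delta$ on each $c_f$ has more than $2^K$ entries.
\end{theorem}
\begin{proof}
Let $\xi$ be uniform on the simplex vertices $s_1,\dots,s_k\in\R^{k-1}$. Take the line system of Proposition~\ref{prop:systems} with $D=\frac dk$, and let $X$ be the output of $\Hide(\xi)$, padded to dimension $d$. Set $Y\defeq X/\sqrt{1+\delta}$, and define $c_f$ by $\xi_f=s_{c_f}$.

\emph{Each decomposition is a separated mixture.} By Proposition~\ref{prop:hide}, given $c_f=i$, the vector $X$ has mean $u_f\otimes s_i$ and covariance at most $(1+\lambda k)\id\preceq(1+\delta)\id$. These means are at pairwise distance $\sqrt{2k}$, and $(1+\delta)^{-1/2}\ge1-\delta$. This proves item 1.

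The mean nearest to $X$ corresponds to the vertex $s_i$ nearest to $(u_f^\top\otimes\id)X$. It is the correct one if $\lVert(u_f^\top\otimes\id)X-\xi_f\rVert^2<\frac k2$. By Proposition~\ref{prop:hide} and Markov's inequality, this fails with probability at most $2\lambda\le\delta$. This proves item 2.

\emph{A clustering fits few decompositions.} Suppose $\hat c$ has advantage $\delta$ on $c_f$ for all $f$ in a set $S$ of size $J\ge1$, with permutations $\pi_f$. Let $Z\defeq s_{\hat c(Y)}$ and $Z_f\defeq s_{\pi_f(c_f)}$. For $f\in S$,
\[
\E\inprod Z{Z_f}=k\Pr[\hat c(Y)=\pi_f(c_f)]-1\ge k\delta.
\]
For $f\ne g$, the vectors $Z_f$ and $Z_g$ are independent and centered on the event in item 3 of Proposition~\ref{prop:hide}. Hence $\E\inprod{Z_f}{Z_g}\le(k-1)\lambda$. By Cauchy--Schwarz,
\[
(Jk\delta)^2\le\E\norm Z^2\cdot\E\Big\lVert\sum_{f\in S}Z_f\Big\rVert^2\le(k-1)^2\left(J+J^2\lambda\right).
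\]
So $\delta^2\le\frac1J+\lambda\le\frac1J+\frac{\delta^2}2$, which proves item 3.

Finally, a list serving every $f$ has at least $\frac{\delta^2}2|\code|\ge2\lambda^{1-2K}>2^K$ entries, because $\lambda\le\frac14$ and $K\ge1$.
\end{proof}

\subsection{Trading off list size for error}\label{ssec:tradeoff}

Let $\ell^*(d,\alpha,\Delta)$ be the smallest list size with which error $\Delta$ can be attained in the population model without trusted samples. Here we require success with probability at least $\frac23$, for every $\pop$ on $\R^d$ and each of its $\alpha$-components. The exponent in our lower bound improves as $\Delta$ decreases.

\begin{corollary}\label{cor:tradeoff}
Let $1\le\Delta\le\frac12\rho(\alpha)$, and let $d\ge(40\Delta^2)^{105}$. Then
\[
d^{\,1/(210\log(40\Delta^2))}\le\log\ell^*(d,\alpha,\Delta)=O\left(\frac d{\Delta^2}\log\frac1\alpha\right).
\]
\end{corollary}
\begin{proof}
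\emph{Lower bound.} Let $\alpha'\defeq\frac1{1+4\Delta^2}$, so that $\rho(\alpha')=2\Delta$ and $\alpha'\ge\alpha$. Every $\alpha'$-component of a distribution is also an $\alpha$-component. Apply Theorem~\ref{thm:main} with $\alpha'$, $\delta=\frac12$ and $\lambda=\frac1{40\Delta^2}\le\frac{\alpha'}8$, and use $\lambda^{-K/2}\ge2^K$.

\emph{Upper bound.} Let $m\defeq\lceil4d/\Delta^2\rceil$. By Markov's inequality, the average of $m$ draws from an $\alpha$-component is within $\Delta$ of its mean with probability at least $\frac34$. The average of $m$ draws from $\pop$ is therefore this close with probability at least $\frac34\alpha^m$. A list of $\lceil2\alpha^{-m}\rceil$ independent such averages fails with probability at most $e^{-3/2}<\frac13$.
\end{proof}

\begin{thebibliography}{DKKLT22}

\bibitem[AM05]{AM05}
D.~Achlioptas and F.~McSherry.
On spectral learning of mixtures of distributions.
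In \emph{COLT}, 2005.

\bibitem[AS12]{AS12}
P.~Awasthi and O.~Sheffet.
Improved spectral-norm bounds for clustering.
In \emph{APPROX-RANDOM}, 2012.

\bibitem[BBV08]{BBV08}
M.-F.~Balcan, A.~Blum, and S.~Vempala.
A discriminative framework for clustering via similarity functions.
In \emph{STOC}, 2008.

\bibitem[CCKL25]{CCKL25}
Z.~Chen, S.~Compton, D.~Kane, and J.~Li.
High-accuracy list-decodable mean estimation.
arXiv:2511.17822, 2025.

\bibitem[CLC25]{CLC25}
S.~Chaudhuri, J.~Li, and T.~A.~Courtade.
Robust estimation under heterogeneous corruption rates.
arXiv:2508.15051, 2025.

\bibitem[CMY20]{CMY20}
Y.~Cherapanamjeri, S.~Mohanty, and M.~Yau.
List decodable mean estimation in nearly linear time.
In \emph{FOCS}, 2020.

\bibitem[CSV17]{CSV17}
M.~Charikar, J.~Steinhardt, and G.~Valiant.
Learning from untrusted data.
In \emph{STOC}, 2017.

\bibitem[DHPT25]{DHPT25}
I.~Diakonikolas, S.~B.~Hopkins, A.~Pensia, and S.~Tiegel.
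SoS certifiability of subgaussian distributions and its algorithmic applications.
In \emph{STOC}, 2025.

\bibitem[DKKLT21]{DKKLT21}
I.~Diakonikolas, D.~M.~Kane, D.~Kongsgaard, J.~Li, and K.~Tian.
List-decodable mean estimation in nearly-PCA time.
In \emph{NeurIPS}, 2021.

\bibitem[DKKLT22]{DKKLT22}
I.~Diakonikolas, D.~M.~Kane, D.~Kongsgaard, J.~Li, and K.~Tian.
Clustering mixture models in almost-linear time via list-decodable mean estimation.
In \emph{STOC}, 2022.

\bibitem[DKLP23]{DKLP23}
I.~Diakonikolas, D.~M.~Kane, J.~C.~H.~Lee, and T.~Pittas.
Clustering mixtures of bounded covariance distributions under optimal separation.
arXiv:2312.11769, 2023.

\bibitem[DKS18]{DKS18}
I.~Diakonikolas, D.~M.~Kane, and A.~Stewart.
List-decodable robust mean estimation and learning mixtures of spherical Gaussians.
In \emph{STOC}, 2018. Full version: arXiv:1711.07211.

\bibitem[EPK14]{EPK14}
\'U.~Erlingsson, V.~Pihur, and A.~Korolova.
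RAPPOR: Randomized aggregatable privacy-preserving ordinal response.
In \emph{CCS}, 2014.

\bibitem[HL19]{HL19}
S.~B.~Hopkins and J.~Li.
How hard is robust mean estimation?
In \emph{COLT}, 2019.

\bibitem[HT26]{HT26}
S.~B.~Hopkins and S.~Tiegel.
Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications.
arXiv:2605.25303, 2026.

\bibitem[Iha81]{Iha81}
Y.~Ihara.
Some remarks on the number of rational points of algebraic curves over finite fields.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 28:721--724, 1981.

\bibitem[KSS18]{KSS18}
P.~K.~Kothari, J.~Steinhardt, and D.~Steurer.
Robust moment estimation and improved clustering via sum of squares.
In \emph{STOC}, 2018.

\bibitem[Mao26]{Mao26}
S.~Mao.
Abelian Cayley high-dimensional expanders with polylogarithmic degree.
arXiv:2609.08937, 2026.

\bibitem[SS96]{SS96}
M.~Sipser and D.~A.~Spielman.
Expander codes.
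\emph{IEEE Trans. Inform. Theory}, 42:1710--1722, 1996.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth.
\emph{Algebraic Function Fields and Codes}.
Springer, second edition, 2009.

\bibitem[TVZ82]{TVZ82}
M.~A.~Tsfasman, S.~G.~Vl\u{a}du\c{t}, and Th.~Zink.
Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound.
\emph{Math. Nachr.}, 109:21--28, 1982.

\end{thebibliography}
\end{document}
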